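\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\begin{document}

\title{The number of non-binary linear anticodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear $d$-anticode is a subspace of $\F_q^n$ whose vectors all have Hamming weight at most $d$.
Horlemann and Ravi recently bounded the number of these subspaces, leaving a constant factor in the exponent open.
We determine this number up to a factor $1+o(1)$ for all $q\ge 3$ and all $d\to\infty$ with $d\ge C\log_q n$.
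In this range almost every linear $d$-anticode is supported on $d$ coordinates. The latter statement is false for $q=2$,
and for fixed $q$ the logarithmic condition is best possible up to the constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Throughout, $\F_q$ is a finite field and $1\le d\le n$ are integers. The \emph{weight} of a vector in $\F_q^n$ is the number of its
non-zero entries. A subspace of $\F_q^n$ is also called a \emph{code}. Its \emph{support} is the set of coordinates in which some
codeword is non-zero. A \emph{$d$-anticode} is a subset of $\F_q^n$ of diameter at most $d$ in the Hamming metric, so that a
\emph{linear $d$-anticode} is a code of maximum weight at most $d$. We write $L_q(n,d)$ for the number of linear $d$-anticodes in $\F_q^n$
and $L_q(n,d;k)$ for the number of those of dimension $k$. The Gaussian coefficient $\gs{d}{k}$ counts the $k$-dimensional subspaces of
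$\F_q^d$, and $G_q(d)=\sum_{k=0}^d\gs{d}{k}$ counts all of them.

Anticodes give upper bounds on the size of codes \cite{delsarte}, and linear anticodes are used to construct good codes by puncturing,
see e.g.\ \cite{farrell}. The largest anticodes were determined in \cite{ak,kleitman}. A linear $d$-anticode has dimension at most $d$.
For $q\ge 3$ equality holds exactly for the spaces of all vectors supported on $d$ given coordinates \cite{ravagnani}.
The case $d=n-1$, i.e., the existence of a codeword without zero entries, is an instance of the critical problem of Crapo and Rota \cite{cr}.

The asymptotic enumeration of anticodes was taken up by Horlemann and Ravi \cite{hr}. For fixed $q$ and $d/n\to\alpha\in(0,1)$ they prove
\begin{equation}
  \label{eq_hr}
  q^{(\alpha^2/4+o(1))n^2}\le L_q(n,d)\le q^{(\gamma^2/4+o(1))n^2},\quad\text{where }\gamma=\min\left\{1,\frac{q\alpha}{q-1}\right\}.
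\end{equation}
For $d\to\infty$ with $d=o(n)$ they determine $\log_q L_q(n,d)$ up to a constant factor, and for $n-d=o(n)$ up to a factor $1+o(1)$.
The lower bound in (\ref{eq_hr}) counts the codes supported on $d$ coordinates. The gap arises because the support of a linear $d$-anticode
can have almost $qd/(q-1)$ elements. For $q=2$ large supports really matter: a random construction in \cite{hr} beats the
exponent $\alpha^2/4$ for every $\alpha\in(0,1)$.

Here we close the gap for all other fields. We show that there are absolute constants $c,C>0$ with
\begin{equation}
  \label{eq_main}
  L_q(n,d)=\left(1+O\!\left(q^{-cd}\right)\right)\binom{n}{d}G_q(d)\quad\text{for all }q\ge 3\text{ and }C(1+\log_q n)\le d\le n,
\end{equation}
see Theorem~\ref{thm_main}. So we obtain the number itself asymptotically, and not only its logarithm. The analogous formula holds for each
single dimension $k$ with $d/2\le k\le d$.

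Section~\ref{sec_prelim} reduces the problem to anticodes whose support has more than $d$ elements. In Section~\ref{sec_selection} we
describe a procedure that looks for codewords of large weight by reading the columns of a generator matrix one at a time. In
Section~\ref{sec_upper} we bound the number of matrices for which it cannot succeed. The asymptotic formulas are derived in
Section~\ref{sec_values}, and Section~\ref{sec_conclusion} lists the cases that remain open.

\section{Preliminaries and first estimates}
\label{sec_prelim}

From now on we assume $q\ge 3$. All constants, including those implied by $O(\cdot)$ or by the words ``for large $d$'', are absolute unless
we say that $q$ is fixed. As in \cite{hr} we sort the anticodes by their support. A code in $\F_q^s$ has \emph{full support} if its support
consists of all $s$ coordinates. Let $F_q(s,d;k)$ be the number of $k$-dimensional linear $d$-anticodes in $\F_q^s$ with full support. Then
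\begin{equation}
  \label{eq_support}
  L_q(n,d;k)=\sum_{s=0}^n\binom{n}{s}F_q(s,d;k).
\end{equation}
The next two lemmas are standard.

\begin{Lemma}
  \label{lemma_basic}
  If $F_q(s,d;k)>0$, then $k\le d$ and $s\le 3d/2$.
\end{Lemma}
\begin{proof}
  The sum of the rows of a generator matrix in reduced row echelon form has weight at least $k$. The average weight of a code with full
  support in $\F_q^s$ is $s(q-1)/q\ge 2s/3$.
\end{proof}

\begin{Lemma}
  \label{lemma_gauss}
  A $k$-dimensional code has at least $q^{k^2}/2$ generator matrices. For $0\le k\le d$ we have
  $$
    q^{k(d-k)}\le\gs{d}{k}\le 2q^{k(d-k)}\quad\text{and}\quad q^{(d^2-1)/4}\le G_q(d)\le 4q^{d^2/4}.
  $$
\end{Lemma}
\begin{proof}
  The first two statements follow from the product formulas for $\#\operatorname{GL}(k,q)$ and $\gs{d}{k}$, since
  $\prod_{i\ge 1}(1-q^{-i})\ge 1-\sum_{i\ge 1}3^{-i}=\tfrac12$. For the last one use $k(d-k)=d^2/4-(k-d/2)^2$ and
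  $\sum_{k\in\mathbb{Z}}3^{-(k-d/2)^2}<2$.
\end{proof}

Every code whose support has at most $d$ elements is a $d$-anticode. These codes are easy to count.

\begin{Proposition}
  \label{prop_short}
  For $0\le k\le d$, the number of $k$-dimensional codes in $\F_q^n$ with a support of size at most $d$ lies between
  $\left(1-dq^{-k}\right)\binom{n}{d}\gs{d}{k}$ and $\binom{n}{d}\gs{d}{k}$. The number of such codes of arbitrary dimension lies between
  $\left(1-4dq^{-(d-1)/2}\right)\binom{n}{d}G_q(d)$ and $\binom{n}{d}G_q(d)$.
\end{Proposition}
\begin{proof}
  For the upper bounds choose a set of $d$ coordinates containing the support. For the lower bounds count only supports of size exactly $d$.
  A code in $\F_q^d$ without full support lies in one of $d$ hyperplanes. It remains to note that $\gs{d-1}{k}\le q^{-k}\gs{d}{k}$ and,
  by Lemma~\ref{lemma_gauss}, $G_q(d-1)\le 4q^{-(d-1)/2}G_q(d)$.
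\end{proof}

Larger supports dominate if $d$ is too small compared to $\log n$.

\begin{Example}
  \label{ex_line}
  Let $q$ be fixed, $d\to\infty$, and $t=d-q+2$. Take a code in $\F_q^t$ and append the $q-1$ coordinates $x_1+ax_2$, $a\neq 0$, to each
  codeword $x$. One of the $q+1$ entries $x_1$, $x_2$, $x_1+ax_2$ always vanishes, so we obtain a linear $d$-anticode in $\F_q^{d+1}$.
  It has full support unless the original code lies in one of $d+1$ hyperplanes. By Lemma~\ref{lemma_gauss} we conclude, for large $d$,
  $$
    \frac{L_q(n,d)}{\binom{n}{d}G_q(d)}\ge\frac{n-d}{d+1}\cdot\frac{G_q(t)}{2G_q(d)}\ge\frac{n-d}{8(d+1)}\,q^{-(q-2)d/2}.
  $$
  This tends to infinity if $n\ge q^{qd/2}$. Thus the logarithm in (\ref{eq_main}) cannot be replaced by a function of smaller order.
\end{Example}

\section{A selection procedure for the columns of a generator matrix}
\label{sec_selection}

If $g_1,\dots,g_s\in\F_q^k$ are the columns of a generator matrix, then the codewords are $(x\cdot g_1,\dots,x\cdot g_s)$ with $x\in\F_q^k$.
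We will impose the conditions $x\cdot g_i\neq 0$ one after the other, and skip a column whenever it could spoil the equidistribution of the
set of surviving vectors $x$. Two facts make this useful. A skipped column comes from a short list determined by the earlier columns,
and it still contributes to the average weight in the end. Counting objects through the run of a greedy algorithm is an idea of Kleitman and
Winston \cite{kw}. We measure equidistribution by Fourier coefficients, as for small-bias spaces \cite{nn}, and control them through their
moments, as is common in additive combinatorics, see e.g.\ \cite[Chapter 4]{tv}.

\begin{Definition}
  Fix a non-trivial additive character $\chi$ of $\F_q$. A \emph{cone} is a non-empty set $X\subseteq\F_q^k$ that is closed under
  multiplication by non-zero scalars. For $g,h\in\F_q^k$ and an integer $v\ge 2$ we set $X_g=\{x\in X\mid x\cdot g\neq 0\}$,
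  $$
    f_X(h)=\frac{1}{\#X}\sum_{x\in X}\chi(x\cdot h),\qquad M_v(X)=\sum_{h\in\F_q^k}|f_X(h)|^v,
  $$
  and
  $$
    R_v(X,g)=\frac{1}{M_v(X)}\sum_{h\in\F_q^k}|f_X(h)|^{v-1}\,|f_X(h+g)|.
  $$
\end{Definition}

We have $f_X(0)=1$ and $|f_X|\le 1$, so $M_v(X)$ is at least $1$ and non-increasing in $v$. The term $h=0$ shows
\begin{equation}
  \label{eq_fR}
  |f_X(g)|\le R_v(X,g)\,M_v(X).
\end{equation}
Since $X$ is a cone, $f_X(ah)=f_X(h)$ for all $a\neq 0$. For $y\in\F_q$ the expression
\begin{equation}
  \label{eq_indicator}
  \frac{q-1}{q}\Big(1-\frac{1}{q-1}\sum_{a\neq 0}\chi(ay)\Big)
\end{equation}
equals $0$ if $y=0$ and $1$ otherwise. Hence $f_X$ is real and
\begin{equation}
  \label{eq_fraction}
  \frac{\#X_g}{\#X}=\frac{q-1}{q}\,\big(1-f_X(g)\big).
\end{equation}
For even $v$, orthogonality of characters gives
\begin{equation}
  \label{eq_energy}
  M_v(X)=\frac{q^k}{(\#X)^v}\cdot\#\left\{(x_1,\dots,x_v)\in X^v\mid x_1+\dots+x_v=0\right\}.
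\end{equation}
In particular $M_2(X)=q^k/\#X$.

\begin{Lemma}
  \label{lemma_step}
  Let $X$ be a cone, $f_X(g)<1$, and $v\ge 2$ even. Then $X_g$ is a cone and
  \begin{itemize}
    \item[(1)] $M_v(X_g)\le(\#X/\#X_g)^v\,M_v(X)$;
    \item[(2)] $M_v(X_g)\le\big(1-f_X(g)\big)^{-v}\left(1+2^{1-v}+2^vq^2R_v(X,g)\right)M_v(X)$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  By (\ref{eq_fraction}) the set $X_g$ is non-empty, and it is clearly closed under non-zero scalars. Statement (1) follows from
  (\ref{eq_energy}) and $X_g\subseteq X$.

  For (2) write $f=f_X$. From (\ref{eq_indicator}) and (\ref{eq_fraction}) we get
  $$
    \big(1-f(g)\big)\,f_{X_g}(h)=f(h)-\frac{1}{q-1}\sum_{a\neq 0}f(h+ag).
  $$
  Set $\lambda_0=1$ and $\lambda_a=1/(q-1)$ for $a\neq 0$, so that $\sum_a\lambda_a=2$ and
  $$
    \big(1-f(g)\big)^vM_v(X_g)\le\sum_{a_1,\dots,a_v\in\F_q}\lambda_{a_1}\cdots\lambda_{a_v}\sum_h\prod_{i=1}^v|f(h+a_ig)|.
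  $$
  The constant tuples $(a_1,\dots,a_v)$ contribute $\left(1+(q-1)^{1-v}\right)M_v(X)\le\left(1+2^{1-v}\right)M_v(X)$.
  Now consider a non-constant tuple and a vector $h$. Let $a$ be an entry of the tuple that maximizes $|f(h+ag)|$ and let $b\neq a$ be another
  entry. Then the product is at most $|f(h+ag)|^{v-1}|f(h+bg)|$. So the inner sum for this tuple is at most
  $$
    \sum_{a\neq b}\sum_h|f(h+ag)|^{v-1}|f(h+bg)|=q(q-1)\,R_v(X,g)\,M_v(X).
  $$
  Here we have substituted $h+ag=(b-a)h'$ and used the invariance of $f$ under non-zero scalars. The coefficients
  $\lambda_{a_1}\cdots\lambda_{a_v}$ sum to $2^v$, which proves (2).
\end{proof}

Next we show that $R_v(X,g)$ is small for all but few $g$.

\begin{Lemma}
  \label{lemma_few}
  Let $X$ be a cone, $2\le u<v$ even integers, and $\tau>0$. Then
  $$
    \#\left\{g\in\F_q^k\mid R_v(X,g)>\tau\right\}\le\tau^{-u}M_u(X)^{v/(v-u)}.
  $$
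\end{Lemma}
\begin{proof}
  We omit $X$ from the notation. Minkowski's inequality gives
  $$
    M_v\cdot\Big(\sum_gR_v(g)^u\Big)^{1/u}\le\sum_h|f(h)|^{v-1}\Big(\sum_g|f(h+g)|^u\Big)^{1/u}=M_{v-1}M_u^{1/u}.
  $$
  By H\"older's inequality and $M_v\ge 1$ we have $M_{v-1}\le M_v^{1-1/(v-u)}M_u^{1/(v-u)}\le M_vM_u^{1/(v-u)}$. Thus
  $\sum_gR_v(g)^u\le M_u^{1+u/(v-u)}$, and the claim follows.
\end{proof}

The procedure uses three moments. A very high one decides whether a column is skipped. The twentieth moment bounds the number of possible
skipped columns, and the second moment bounds the number of columns that can make the twentieth moment grow quickly.

\begin{Definition}
  \label{def_procedure}
  Let $d$ be large, $p=2\lceil\sqrt{d}\,\rceil$, and $\tau=8^{-p}q^{-2}$. Let $g_1,\dots,g_s\in\F_q^k$ be non-zero columns, where $s\le 2d$.
  Start with $X=\F_q^k$ and treat $g=g_1,\dots,g_s$ in this order.
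  \begin{itemize}
    \item If $R_p(X,g)>\tau$, then the column is \emph{skipped} and $X$ is not changed.
    \item Otherwise the column is \emph{kept}. It is called \emph{regular} if $R_{20}(X,g)\le\tau$ and \emph{irregular} if not.
          In both cases $X$ is then replaced by $X_g$.
  \end{itemize}
  Let $Y$ be the final set $X$. A skipped column $g$ is \emph{light} if $f_Y(g)>10^{-3}$ and \emph{heavy} otherwise.
  By $m$, $j$, $r$, and $\ell$ we denote the numbers of kept, irregular, heavy, and light columns, respectively, so that $s=m+r+\ell$.
\end{Definition}

\begin{Lemma}
  \label{lemma_invariants}
  For large $d$, every set $X$ occurring in Definition~\ref{def_procedure} is a cone and satisfies
  \begin{itemize}
    \item[(1)] $M_p(X)\le 2$ and $|f_X(h)|\le 3/4$ for all $h\neq 0$;
    \item[(2)] $M_{20}(X)\le M_2(X)\le 2q^{0.37m}$;
    \item[(3)] $M_{20}(X)\le 2q^{2^{-18}m+7.4j}$.
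  \end{itemize}
\end{Lemma}
\begin{proof}
  For $X=\F_q^k$ all moments equal $1$. We show by induction that after $i$ kept columns $X$ is a cone with
  $M_p(X)\le(1+3\cdot 2^{-p})^i$. Since $i\le 2d$, this bound is at most $1+7d\,2^{-p}\le 2$. If the next column $g$ is kept, then
  $|f_X(g)|\le 2\tau$ by (\ref{eq_fR}). So Lemma~\ref{lemma_step}(2) applies and shows that $M_p$ is multiplied by at most
  $$
    (1-2\tau)^{-p}\left(1+2^{1-p}+4^{-p}\right)\le 1+3\cdot 2^{-p}.
  $$
  This completes the induction. For $h\neq 0$ we get $|f_X(h)|^p\le M_p(X)-1\le 7d\,2^{-p}$. As $(7d)^{1/p}$ tends to $1$, statement (1) follows.

  We have $q/(q-1)\le 3/2<3^{0.37}\le q^{0.37}$. So by (\ref{eq_fraction}) each kept column satisfies
  $$
    \#X/\#X_g\le q^{0.37}(1-2\tau)^{-1}.
  $$
  Together with $M_2(X)=q^k/\#X$ and $(1-2\tau)^{-40d}\le 2$ this gives (2).

  By Lemma~\ref{lemma_step}(1) an irregular column multiplies $M_{20}$ by at most $q^{7.4}(1-2\tau)^{-20}$. By Lemma~\ref{lemma_step}(2)
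  a regular column multiplies it by at most
  $$
    (1-2\tau)^{-20}\left(1+2^{-19}+2^{20}8^{-p}\right)\le 1+2^{-18}\le q^{2^{-18}}.
  $$
  This gives (3).
\end{proof}

\begin{Lemma}
  \label{lemma_weight}
  Let $d$ be large and let $g_1,\dots,g_s$ be the columns of a generator matrix of a linear $d$-anticode with full support. Then
  $$
    m+0.666\,r+\ell/6\le d.
  $$
\end{Lemma}
\begin{proof}
  By Lemma~\ref{lemma_basic} we have $s\le 2d$, so the procedure applies. Choose $x\in Y$ uniformly at random. For a kept column $g$ we always
  have $x\cdot g\neq 0$. For a skipped column this event has probability at least $\tfrac23(1-f_Y(g))$, see (\ref{eq_fraction}). This is
  at least $0.666$ if $g$ is heavy. If $g$ is light it is at least $1/6$, by Lemma~\ref{lemma_invariants}(1) and $g\neq 0$.
  The expected weight of the codeword belonging to $x$ cannot exceed $d$.
\end{proof}

\section{Upper bounds}
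\label{sec_upper}

We can now prove that each coordinate of the support beyond the $d$th reduces the number of anticodes by a factor that is exponential in $d$.

\begin{Theorem}
  \label{thm_upper}
  There are absolute constants $c_0>0$ and $d_0$ such that for all prime powers $q\ge 3$ and all integers $s>d\ge d_0$ and $k\ge 0$ we have
  $$
    F_q(s,d;k)\le q^{K(d-K)-c_0d(s-d)},\quad\text{where }K=\max\{k,d/2\}.
  $$
\end{Theorem}
\begin{proof}
  By Lemma~\ref{lemma_basic} we may assume $1\le k\le d$ and $s\le 3d/2$. We will use that
  \begin{equation}
    \label{eq_parabola}
    k(t-k)\le K(d-K)-\frac{d^2-t^2}{4}\quad\text{for all }0\le t\le d.
  \end{equation}
  Indeed, for $k\le d/2$ the right hand side is $t^2/4$, and for $k\ge d/2$ we have $k(d-t)\ge(d+t)(d-t)/4$.

  Apply Definition~\ref{def_procedure} to all generator matrices of all codes counted by $F_q(s,d;k)$. We say that a matrix has
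  \emph{type I} if $j\le 0.044m$ and \emph{type II} otherwise. Two matrices belong to the same \emph{class} if they have the same type and the
  same values of $r$ and $\ell$. There are $O(d^2)$ classes, and $m=s-r-\ell$ is constant on each of them. Fix a non-empty class and set
  $\Delta=d-m$. Lemma~\ref{lemma_weight} gives
  \begin{equation}
    \label{eq_delta}
    r\le\frac{\Delta}{0.666},\qquad r+\ell\le 6\Delta,\qquad\text{and}\qquad 1\le s-d=r+\ell-\Delta\le 5\Delta.
  \end{equation}
  Define
  $$
    (j_0,E)=\begin{cases}(0,\;0.326m)&\text{for type I},\\ (\lceil 0.044m\rceil,\;0.37m)&\text{for type II}.\end{cases}
  $$
  Every matrix of the class has at least $j_0$ irregular columns, and we call the first $j_0$ of them \emph{marked}.
  Moreover $M_{20}(X)\le 2q^E$ throughout the procedure. For type II this is Lemma~\ref{lemma_invariants}(2). For type I it follows from
  Lemma~\ref{lemma_invariants}(3) and $2^{-18}+7.4\cdot 0.044<0.326$.

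  To count the matrices of the class we first choose the positions of the heavy, light, and marked columns, in at most $s^{r+\ell+j_0}$ ways.
  Then we choose the kept columns from left to right, and after that the skipped columns. We only consider partial choices that extend to a
  matrix of the class with these positions. The cone $X$ at which a column is treated depends only on the kept columns to its left, so it is
  known when that column is chosen. When the skipped columns are chosen, $Y$ is known as well. Using $\log_q(1/\tau)=O(\sqrt{d})$
  we obtain the following numbers of possibilities.
  \begin{itemize}
    \item For a kept column that is not marked there are at most $q^k$.
    \item A marked column satisfies $R_{20}(X,g)>\tau$. By Lemma~\ref{lemma_few} with $(u,v)=(2,20)$ and Lemma~\ref{lemma_invariants}(2)
          there are at most $\tau^{-2}M_2(X)^{10/9}\le q^{0.412m+O(\sqrt{d})}$.
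    \item A heavy column satisfies $R_p(X,g)>\tau$. By Lemma~\ref{lemma_few} with $(u,v)=(20,p)$ there are at most
          $\tau^{-20}\left(2q^E\right)^{p/(p-20)}\le q^{E+O(\sqrt{d})}$, where we have used $E\le d$.
    \item A light column satisfies $f_Y(g)>10^{-3}$, so there are at most $10^{3p}M_p(Y)\le q^{O(\sqrt{d})}$.
  \end{itemize}
  By Lemma~\ref{lemma_gauss}, $F_q(s,d;k)$ is at most $2q^{-k^2}$ times the total number of matrices. The contribution of our class to this
  bound is at most
  $$
    2q^{k(m-j_0-k)+0.412mj_0+Er+O(\sqrt{d})(r+\ell+j_0)}.
  $$
  By (\ref{eq_parabola}) with $t=m-j_0$ and by (\ref{eq_delta}), this is at most $2q^{K(d-K)-S+O(\sqrt{d})(\Delta+j_0)}$, where
  $$
    S=\frac{d^2-(m-j_0)^2}{4}-0.412mj_0-\frac{E\Delta}{0.666}
     =\frac{m\Delta}{2}+\frac{\Delta^2}{4}+0.088mj_0-\frac{j_0^2}{4}-\frac{E\Delta}{0.666}.
  $$

  For type I we have $j_0=0$ and $0.326/0.666<0.49$, so that
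  $$
    S\ge\frac{m\Delta}{100}+\frac{\Delta^2}{4}\ge\frac{d\Delta}{100}.
  $$
  The error term is $O(\sqrt{d}\,\Delta)$. Since $\Delta\ge(s-d)/5$, the class contributes at most $2q^{K(d-K)-d(s-d)/1000}$ for large $d$.

  For type II we have $0.37/0.666=5/9$ and $0.088\cdot 0.044-0.044^2/4=0.003388>18^{-2}+0.0003$, so that
  $$
    S\ge\frac{\Delta^2}{4}-\frac{m\Delta}{18}+0.003388m^2-O(d)\ge\left(\frac{\Delta}{2}-\frac{m}{18}\right)^2+0.0003m^2-O(d).
  $$
  The quadratic form on the right is positive definite and $m+\Delta=d$. Hence $S\ge c_1d^2-O(d)$ for an absolute constant $c_1>0$.
  The error term is $O(d^{3/2})$. Since $s-d\le d/2$, the class contributes at most $2q^{K(d-K)-c_1d(s-d)}$ for large $d$.

  Summing over the $O(d^2)$ classes and using $s-d\ge 1$, we obtain the statement with $c_0=\tfrac12\min\{c_1,10^{-3}\}$.
\end{proof}

The theorem can also be read geometrically. The columns of a generator matrix of a code counted by $F_q(s,d;k)$ define $s$ hyperplanes of
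$\F_q^k$ that have trivial intersection and cover every vector at least $s-d$ times. So Theorem~\ref{thm_upper} bounds the number of such
multiple coverings.

\section{Asymptotically exact values}
\label{sec_values}

\begin{Theorem}
  \label{thm_main}
  There are absolute constants $c,C>0$ such that the following holds for all prime powers $q\ge 3$ and all integers $n$, $d$ with
  $C(1+\log_q n)\le d\le n$. We have
  $$
    L_q(n,d)=\left(1+O\!\left(q^{-cd}\right)\right)\binom{n}{d}G_q(d),
  $$
  and for every integer $k$ with $d/2\le k\le d$ we have
  $$
    L_q(n,d;k)=\left(1+O\!\left(q^{-cd}\right)\right)\binom{n}{d}\gs{d}{k}.
  $$
  In both counts, all but a fraction $O\!\left(q^{-cd}\right)$ of the anticodes have a support of size exactly $d$.
\end{Theorem}
\begin{proof}
  Choose $C$ so large that $d\ge d_0$, $n\le q^{c_0d/2}$, and $q^{-c_0d/2}\le\tfrac12$. For $s>d$ we have $\binom{n}{s}\le\binom{n}{d}n^{s-d}$.
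  By Theorem~\ref{thm_upper} the terms with $s>d$ in (\ref{eq_support}) therefore add up to at most
  $$
    \binom{n}{d}q^{K(d-K)}\sum_{z\ge 1}\left(nq^{-c_0d}\right)^z\le 2q^{-c_0d/2}\binom{n}{d}q^{K(d-K)}.
  $$
  If $d/2\le k\le d$, then $q^{K(d-K)}\le\gs{d}{k}$. For arbitrary $k$ we have $q^{K(d-K)}\le q^{d^2/4}\le q^{1/4}G_q(d)$, and only the
  dimensions $1\le k\le d$ occur. So the anticodes with a support of size larger than $d$ can be absorbed in the error terms, with $c=c_0/4$.
  The remaining ones are counted in Proposition~\ref{prop_short}, whose lower bounds use only supports of size exactly $d$.
\end{proof}

By the classification in \cite{ravagnani}, the last statement says that almost every linear $d$-anticode lies in a unique linear $d$-anticode of
maximum dimension. Taking logarithms and using Lemma~\ref{lemma_gauss}, we see that the lower bound in (\ref{eq_hr}) is tight.

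\begin{Corollary}
  Let $q\ge 3$ be fixed and $n\to\infty$. If $d/\log n\to\infty$, then $L_q(n,d)=q^{(1/4+o(1))d^2}$. In particular,
  $L_q(n,d)=q^{(\alpha^2/4+o(1))n^2}$ if $d/n\to\alpha\in(0,1]$.
\end{Corollary}

Dividing $L_q(n,d;k)$ by $\gs{n}{k}$ gives the probability that a uniformly random $k$-dimensional code has maximum weight at most $d$.
For $k\ge n/2$ and large $n$, Theorem~\ref{thm_main} determines this probability asymptotically for every $d$ for which it is non-zero.
In the case $d=n-1$ we find that a code without a codeword of weight $n$ almost always has a coordinate that is identically zero.

\begin{Corollary}
  Let $q\ge 3$ and $n/2\le k<n$. As $n\to\infty$, a uniformly random $k$-dimensional subspace of $\F_q^n$ contains no vector of weight $n$
  with probability
  $$
    (1+o(1))\cdot n\cdot\frac{q^{n-k}-1}{q^n-1},
  $$
  uniformly in $q$ and $k$.
\end{Corollary}

\section{Conclusion and open problems}
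\label{sec_conclusion}

We have determined the asymptotic number of linear $d$-anticodes over every field with at least three elements, as soon as $d$ exceeds a
constant multiple of $1+\log_q n$. The binary case is not settled here. There the formula of Theorem~\ref{thm_main} is false by \cite{hr}.
Our procedure breaks down as well, because over $\F_2$ the condition $x\cdot g\neq 0$ is an affine equation and uses up a whole dimension.
We do not know whether the random construction of \cite{hr} gives the correct exponent for every $\alpha$.

For $q\ge 3$ two refinements remain. First, we made no attempt to optimize $C$, and it would be interesting to locate the precise multiple of
$\log_q n$ below which larger supports take over, cf.\ Example~\ref{ex_line}. Second, the formula for $L_q(n,d;k)$ cannot hold for all $k$.
For fixed $q$ and $\varepsilon>0$ and $k\le(1-\log_q(q-1)-\varepsilon)d$, the expected number of vectors of weight $d+1$ in a random
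$k$-dimensional subspace of $\F_q^{d+1}$ tends to zero, so almost all of these subspaces are $d$-anticodes. We leave open whether the formula
holds for all $k\ge(1-\log_q(q-1)+\varepsilon)d$.

\begin{thebibliography}{10}

\bibitem{ak}
R.~Ahlswede and L.~H. Khachatrian.
\newblock The diametric theorem in {H}amming spaces -- optimal anticodes.
\newblock {\em Advances in Applied Mathematics}, 20(4):429--449, 1998.

\bibitem{cr}
H.~H. Crapo and G.-C. Rota.
\newblock {\em On the Foundations of Combinatorial Theory: Combinatorial Geometries}.
\newblock MIT Press, 1970.

\bibitem{delsarte}
P.~Delsarte.
\newblock An algebraic approach to the association schemes of coding theory.
\newblock {\em Philips Research Reports Supplements}, 10, 1973.

\bibitem{farrell}
P.~G. Farrell.
\newblock Linear binary anticodes.
\newblock {\em Electronics Letters}, 6(13):419--421, 1970.

\bibitem{hr}
A.-L. Horlemann and A.~Ravi.
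\newblock The asymptotic number of anticodes in {H}amming spaces.
\newblock {\em arXiv preprint 2610.31618}, 2026.

\bibitem{kleitman}
D.~J. Kleitman.
\newblock On a combinatorial conjecture of {E}rd\H{o}s.
\newblock {\em Journal of Combinatorial Theory}, 1(2):209--214, 1966.

\bibitem{kw}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without $4$-cycles.
\newblock {\em Discrete Mathematics}, 41(2):167--172, 1982.

\bibitem{nn}
J.~Naor and M.~Naor.
\newblock Small-bias probability spaces: efficient constructions and applications.
\newblock {\em SIAM Journal on Computing}, 22(4):838--856, 1993.

\bibitem{ravagnani}
A.~Ravagnani.
\newblock Generalized weights: an anticode approach.
\newblock {\em Journal of Pure and Applied Algebra}, 220(5):1946--1962, 2016.

\bibitem{tv}
T.~Tao and V.~H. Vu.
\newblock {\em Additive Combinatorics}.
\newblock Cambridge University Press, 2006.

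\end{thebibliography}

\end{document}
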